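\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bb}{\mathrm{bb}}
\newcommand{\fb}{\mathrm{fb}}
\newcommand{\eps}{\epsilon}
\newcommand{\tens}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\form}[2]{\langle #1,#2\rangle}

\title{Adjoints and reconstruction in bar categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Beggs and Majid that the Hopf algebra
reconstructed from a bar category and a bar functor to vector spaces is a
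$*$-Hopf algebra. The $*$-operation turns out to be the adjoint with respect to
all of the sesquilinear forms supplied by the category, and its axioms become
the familiar rules for adjoints of operators. Right duals, strongness and
positivity play no part. We also include a brief proof that left duals in a bar
category give right duals. An appendix covers the classical Hopf algebra
structure, so that the account is self-contained.
\end{abstract}

\maketitle

\section{Introduction}

Bar categories were introduced by Beggs and Majid \cite{BM} to express complex
conjugation inside a monoidal category. The modules over a $*$-Hopf algebra form
a bar category, and the main evidence that the axioms are the right ones is a
converse of Tannaka--Krein type \cite[Theorem~A.5]{BM}. Given a bar functor $F$
from a strong bar category with left duals to vector spaces, the reconstructed
Hopf algebra $H$ carries an antilinear map $T$, and $*=TS^{-1}$ makes $H$ a
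$*$-Hopf algebra.

The proof in \cite{BM}, which is the only one we know of in the literature,
examines in turn how $T$ interacts with the product, with itself, with the
coproduct and with the antipode. The last two steps take several pages of
rewriting composite morphisms. The antipode step also needs the construction of
right duals and a second formula, for $S^{-1}$, in terms of them.

Here we ask instead what $h^*$ does. Each morphism $\ol X\tens Y\to 1$ gives a
sesquilinear form on $F(X)\times F(Y)$, and one line of calculation shows that
\[ \form{hx}{y}=\form{x}{h^*y} \]
for all such forms at once. There are enough forms to determine $h^*$, and they
are closed under conjugate transposition and tensor product. The theorem then
says only that the adjoint of a product is the reversed product of the adjoints,
that the adjoint of the adjoint is the original operator, and that the adjoint
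of a tensor product is the tensor product of the adjoints. Of the four steps in
\cite{BM} we retain only $T^2=\id$, which we reprove in a line. Nor do we need
to know that $S$ reverses products or coproducts. Its invertibility comes out as
a consequence.

The ingredients have a history. The maps $T$ and $S$ are those of \cite{BM}, and
conjugation of natural endomorphisms already occurs in classical Tannaka duality,
see \cite{JS}. Our model is the reconstruction of compact quantum groups
\cite{Wor}, where Hilbert space structures are part of the data and the star
operation comes from their adjoints. Sesquilinear forms as morphisms appear in
\cite[Section~4]{DM}, \cite[Section~8]{Tre} and \cite{Egg}. For a \emph{given}
$*$-Hopf algebra, it is noted in \cite[Section~2.6]{BM} that invariance of an
inner product means that $h^*$ acts as the adjoint of $h$; see also \cite{TS}.
Our contribution is to run this observation backwards. To do so we replace the
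inner product on each object, which need not exist, by the family of all forms
between pairs of objects.

Section~2 recalls the setting and the maps $T,S$. Section~3 introduces the forms
and proves the reconstruction theorem. Section~4, which is independent of it,
treats the other principal general result of \cite{BM}, that left duals imply
right duals. The appendix verifies the ordinary Hopf algebra axioms. No result
of \cite{BM} is used in the proofs.

We follow \cite{BM} in writing $*$ for an antilinear operation and $\star$ for a
morphism. Associators and unit constraints are suppressed, as Mac Lane's
coherence theorem allows. A bar over a number is its complex conjugate.

\section{Bar categories and bar functors}

\subsection{Definitions}

We recall that a \emph{bar category} is a monoidal category $(\CC,\tens,1)$ with
a covariant functor $X\mapsto\ol X$, an isomorphism $\star:1\to\ol 1$ and natural
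isomorphisms
\[ \bb_X:X\to\ol{\ol X},\qquad
   \Upsilon_{X,Y}:\ol{X\tens Y}\to\ol Y\tens\ol X, \]
such that $\ol\star\,\star=\bb_1$, $\ol{\bb_X}=\bb_{\ol X}$ and
\begin{gather}
\Upsilon_{X,1}=\star\tens\id,\qquad \Upsilon_{1,X}=\id\tens\star,\label{unit}\\
(\Upsilon_{Y,Z}\tens\id)\Upsilon_{X,Y\tens Z}
  =(\id\tens\Upsilon_{X,Y})\Upsilon_{X\tens Y,Z}.\label{assoc}
\end{gather}
It is \emph{strong} if $\bb$ is monoidal, which we shall not assume. The category
{\bf Vect} of complex vector spaces is a bar category, with $\ol V$ the conjugate
space. A monoidal category is \emph{left rigid} if each object $Y$ has a left
dual, that is, an object $Y'$ with morphisms $\ev_Y:Y'\tens Y\to1$ and
$\coev_Y:1\to Y\tens Y'$ obeying
\begin{equation}\label{zigzag}
(\id\tens\ev_Y)(\coev_Y\tens\id)=\id_Y,\qquad
(\ev_Y\tens\id)(\id\tens\coev_Y)=\id_{Y'}.
\end{equation}

A \emph{bar functor} $F:\CC\to{\bf Vect}$ is a monoidal functor, with $F(1)=\C$
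and structure isomorphisms $f:F(X)\tens F(Y)\to F(X\tens Y)$, together with
isomorphisms $\fb_X:\ol{F(X)}\to F(\ol X)$ subject to four axioms. We state these
on elements. For $x\in F(X)$, $y\in F(Y)$ and a morphism $\phi$ out of $X$, write
\[ \phi x=F(\phi)(x),\qquad x\cdot y=f(x\tens y),\qquad Jx=\fb_X(\ol x). \]
Thus the dot product is associative, $(\phi\tens\psi)(x\cdot y)=\phi x\cdot\psi y$,
and $J:F(X)\to F(\ol X)$ is an antilinear bijection. Axioms (1)--(4) of
\cite[Section~2.5]{BM} read, in order,
\begin{equation}\label{J}
J\phi x=\ol\phi Jx,\qquad \star^{-1}J\lambda=\ol\lambda,\qquad
JJx=\bb\,x,\qquad \Upsilon J(x\cdot y)=Jy\cdot Jx,
\end{equation}
where $\lambda\in F(1)=\C$.

\subsection{The reconstruction data}\label{data}

From here to the end of Section~3, $\CC$ is a left rigid bar category and
$F:\CC\to{\bf Vect}$ is a bar functor. In \cite{BM}, $H$ is the vector space for
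which linear maps $V\to H$ correspond to natural transformations
$V\tens F\to F$. Taking $V=\C$, this says that $H$ is the algebra of natural
endomorphisms of $F$. So an element $h\in H$ is a linear operator on every
$F(X)$, commuting with all morphisms of $\CC$.

The counit $\eps(h)$ is the scalar by which $h$ acts on $F(1)$. We say that $h$
\emph{has a coproduct} if there is $\Delta h=h_{(1)}\tens h_{(2)}\in H\tens H$
(summation understood) with
\begin{equation}\label{cop}
h(x\cdot y)=h_{(1)}x\cdot h_{(2)}y\qquad\text{for all }x,y.
\end{equation}
It is taken as part of the setting in \cite{BM}, as usual in reconstruction from
modules \cite[Chapter~9]{Maj}, that every $h$ has one. Then $\Delta h$ is unique
and $H$ is a Hopf algebra, with the antipode $S$ given below. This is classical,
and is proved in the appendix.

The two maps which enter the theorem are
\begin{equation}\label{TS}
T(h)=J^{-1}hJ,\qquad S(h)y=\sum_i\ev_Y(h\xi_i\cdot y)\,y_i\quad(y\in F(Y)),
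\end{equation}
where $\coev_Y(1)=\sum_i y_i\cdot\xi_i$. These are the composites used in
\cite[Appendix]{BM}, evaluated on elements. Clearly $T$ is antilinear and $S$ is
linear. Also $T(h)\in H$, because $J$ is natural, and
\begin{equation}\label{T2}
T^2(h)=(JJ)^{-1}h\,JJ=\bb^{-1}h\,\bb=h.
\end{equation}
For $S$ we note that the first of (\ref{zigzag}) gives
\begin{equation}\label{basis}
y=\sum_i\ev_Y(\xi_i\cdot y)\,y_i,
\end{equation}
so that $y$ is determined by the numbers $\ev_Y(\xi\cdot y)$, $\xi\in F(Y')$.

\begin{lemma}\label{Slemma}
Let $h\in H$. For every morphism $e:Z\tens Y\to1$ we have
$e(hz\cdot y)=e(z\cdot S(h)y)$. Moreover, $S(h)\in H$.
\end{lemma}
\begin{proof}
The morphism $\phi=(e\tens\id)(\id\tens\coev_Y):Z\to Y'$ acts by
$\phi z=\sum_i e(z\cdot y_i)\xi_i$. Hence, by (\ref{TS}), $h\phi=\phi h$ and
(\ref{basis}),
\[ e(z\cdot S(h)y)=\ev_Y(h\phi z\cdot y)=\ev_Y(\phi hz\cdot y)=e(hz\cdot y). \]
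Given $\psi:Y\to W$, we apply this to $\ev_W(\id\tens\psi)$ and to $\ev_W$ to get
\[ \ev_W(\xi\cdot\psi S(h)y)=\ev_W(h\xi\cdot\psi y)=\ev_W(\xi\cdot S(h)\psi y) \]
for all $\xi\in F(W')$. So $S(h)$ commutes with $\psi$.
\end{proof}

\section{Forms and the reconstruction theorem}

\subsection{Forms}

\begin{defin}
A \emph{form} on a pair of objects $(X,Y)$ is a sesquilinear map
\[ \form{x}{y}=e(Jx\cdot y),\qquad x\in F(X),\ y\in F(Y), \]
given by some morphism $e:\ol X\tens Y\to1$. It is \emph{separating} if
$\form{x}{y}=0$ for all $x$ implies $y=0$.
\end{defin}

\begin{propos}\label{forms}
{\rm(a)} For each $Y$ there is a separating form on some pair $(X,Y)$.

{\rm(b)} For a form on $(X,Y)$, the conjugate transpose
$\form{y}{x}^\dagger=\ol{\form{x}{y}}$ is a form on $(Y,X)$.

{\rm(c)} For forms on $(X_1,Y_1)$ and $(X_2,Y_2)$, the product
\[ \form{x_1\cdot x_2}{y_1\cdot y_2}=\form{x_1}{y_1}\form{x_2}{y_2} \]
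is a form on $(X_1\tens X_2,Y_1\tens Y_2)$.
\end{propos}
\begin{proof}
(a) Take $X=\ol{Y'}$ and $e=\ev_Y(\bb^{-1}\tens\id)$. Then
$\form{x}{y}=\ev_Y(\bb^{-1}Jx\cdot y)$, and $\bb^{-1}Jx$ runs over all of $F(Y')$.

(b) If $e$ gives the form, take
$\star^{-1}\ol e\,\Upsilon^{-1}(\id\tens\bb):\ol Y\tens X\to1$. By (\ref{J}),
this sends $Jy\cdot x$ to
\[ \star^{-1}\ol e\,\Upsilon^{-1}(Jy\cdot JJx)=\star^{-1}\ol e\,J(Jx\cdot y)
   =\star^{-1}J\form{x}{y}=\ol{\form{x}{y}}. \]

(c) If $e_1,e_2$ give the forms, take
$e_2(\id\tens e_1\tens\id)(\Upsilon_{X_1,X_2}\tens\id\tens\id)$. By (\ref{J}),
this sends $J(x_1\cdot x_2)\cdot y_1\cdot y_2$ to
$e_2\big(Jx_2\cdot e_1(Jx_1\cdot y_1)\cdot y_2\big)
=\form{x_1}{y_1}\form{x_2}{y_2}$.
\end{proof}

\begin{propos}\label{adjoint}
For $h\in H$ put $h^*=ST(h)$. Then, for every form,
\[ \form{hx}{y}=\form{x}{h^*y}. \]
\end{propos}
\begin{proof}
By (\ref{T2}) we have $Jh=JT(T(h))=T(h)J$. So Lemma~\ref{Slemma} gives
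\[ e(Jhx\cdot y)=e(T(h)Jx\cdot y)=e(Jx\cdot ST(h)y).\qedhere \]
\end{proof}

\subsection{The reconstruction theorem}

\begin{theorem}\label{main}
Let $\CC$ be a left rigid bar category, $F:\CC\to{\bf Vect}$ a bar functor and
$H,S,T$ as in Section~\ref{data}. Then $S$ is invertible, the antilinear map
$*=ST$ equals $TS^{-1}$, and for $g,h\in H$:
\begin{enumerate}
\item $(gh)^*=h^*g^*$;
\item $h^{**}=h$;
\item if $h$ has a coproduct then so does $h^*$, and
      $\Delta(h^*)=h_{(1)}^*\tens h_{(2)}^*$;
\item $S(h)^*=S^{-1}(h^*)$.
\end{enumerate}
In particular, when every element has a coproduct, $H$ is a $*$-Hopf algebra.
In this case $F$ lifts to a bar functor from $\CC$ to left $H$-modules.
\end{theorem}
\begin{proof}
By Proposition~\ref{forms}(a), two elements $a,b\in H$ are equal if
$\form{x}{ay}=\form{x}{by}$ for all forms and all $x,y$. We now apply
Proposition~\ref{adjoint} repeatedly.

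(1) We have
\[ \form{x}{(gh)^*y}=\form{ghx}{y}=\form{hx}{g^*y}=\form{x}{h^*g^*y}. \]

(2) Using also the conjugate transposed form,
\[ \form{x}{h^{**}y}=\form{h^*x}{y}=\ol{\form{y}{h^*x}^\dagger}
   =\ol{\form{hy}{x}^\dagger}=\form{x}{hy}. \]

(3) Given $Y_1,Y_2$, choose separating forms on $(X_1,Y_1)$ and $(X_2,Y_2)$.
Their product is separating, since a tensor product of injective linear maps is
injective. For this form,
\begin{align*}
\form{x_1\cdot x_2}{h^*(y_1\cdot y_2)}
 &=\form{h_{(1)}x_1\cdot h_{(2)}x_2}{y_1\cdot y_2}
  =\form{h_{(1)}x_1}{y_1}\form{h_{(2)}x_2}{y_2}\\
 &=\form{x_1}{h_{(1)}^*y_1}\form{x_2}{h_{(2)}^*y_2}
  =\form{x_1\cdot x_2}{h_{(1)}^*y_1\cdot h_{(2)}^*y_2}.
\end{align*}
The elements $x_1\cdot x_2$ span $F(X_1\tens X_2)$, so
$h^*(y_1\cdot y_2)=h_{(1)}^*y_1\cdot h_{(2)}^*y_2$.

(4) By (2) and (\ref{T2}), both $*$ and $T$ are involutions. Hence $S=*\circ T$
is invertible with $S^{-1}=T\circ *$. It follows that $TS^{-1}=*$ and that
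$S(h)^*=T(h)=S^{-1}(h^*)$.

For the last assertion, recall that the bar structure on left modules over a
$*$-Hopf algebra is that of {\bf Vect}, with conjugate action
$h\,\ol v=\ol{S^{-1}(h^*)v}$. Each $F(X)$ is an $H$-module, morphisms of $\CC$ act
by module maps, and $f$ is a module map by (\ref{cop}). Finally $\fb$ is a module
map, because $hJx=JT(h)x$ and $T(h)=S^{-1}(h^*)$.
\end{proof}

The counit is covered in the same way: the form
$\form{\lambda}{\mu}=\ol\lambda\mu$ given by $\star^{-1}:\ol1\tens1\to1$ shows
that $\eps(h^*)=\ol{\eps(h)}$. We end the section with an example showing why
forms on two different objects are needed, and why we kept the existence of
coproducts as a separate condition.

\begin{example}\rm
Let $\CC$ be the category of finite-dimensional $\Z$-graded spaces, with
conjugation preserving the degree, and let $F$ forget the grading. If $X$ is
concentrated in degree $1$, then the only form on $(X,X)$ is zero, so there is no
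invariant inner product on $X$. Here $H$ is the algebra of all functions on $\Z$.
Forms pair degree $n$ with degree $-n$, and accordingly $h^*(n)=\ol{h(-n)}$. The
function $\delta_0$ has no coproduct, as the matrix $\delta_0(m+n)$ has infinite
rank. Theorem~\ref{main} applies nonetheless.
\end{example}

\section{Duals}

Right duals were not needed above. For completeness we also recover
\cite[Section~6.2]{BM}, in which no functor $F$ is assumed. The argument is the
standard one by which monoidal functors preserve duals, here with the order
reversed, and we claim no novelty for it.

\begin{propos}
A left rigid bar category is right rigid. A right dual of $X$ is
$X^\circ=\ol{(\ol X)'}$, with
\[ \ev^R=\star^{-1}\,\ol{\ev_{\ol X}}\,\Upsilon^{-1}(\bb\tens\id),\qquad
   \coev^R=(\id\tens\bb^{-1})\,\Upsilon\,\ol{\coev_{\ol X}}\,\star. \]
\end{propos}
\begin{proof}
Put $Y=\ol X$, $e=\ev_Y$, $c=\coev_Y$, and set
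$\hat e=\star^{-1}\ol e\,\Upsilon^{-1}$ and $\hat c=\Upsilon\,\ol c\,\star$.
Write $U$ for the common value of the two sides of (\ref{assoc}). Naturality of
$\Upsilon$ and (\ref{unit}) give
\begin{align*}
U\,\ol{c\tens\id}&=\id\tens\hat c, & \ol{e\tens\id}&=(\id\tens\hat e)\,U,\\
U\,\ol{\id\tens c}&=\hat c\tens\id, & \ol{\id\tens e}&=(\hat e\tens\id)\,U,
\end{align*}
where the first row uses the right side of (\ref{assoc}) and the second row uses
the left side. Applying the bar functor to (\ref{zigzag}) therefore yields
\[ (\hat e\tens\id)(\id\tens\hat c)=\id_{\ol Y},\qquad
   (\id\tens\hat e)(\hat c\tens\id)=\id_{\ol{Y'}}. \]
So $\ol{Y'}$ is a right dual of $\ol Y$. Transport along the isomorphism
$\bb_X:X\to\ol Y$ gives the stated formulae.
\end{proof}

\appendix

\section{The underlying Hopf algebra}

We verify the classical fact quoted in Section~\ref{data}, see \cite{JS,Maj}.
The bar structure is not involved.

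\begin{propos}
If every $h\in H$ has a coproduct, then $\Delta h$ is unique and
$(H,\Delta,\eps,S)$ is a Hopf algebra.
\end{propos}
\begin{proof}
An element of $H^{\tens n}$ is determined by its action on the spaces
$F(X_1)\tens\cdots\tens F(X_n)$. Indeed, suppose that $\sum_k a_k\tens b_k$ acts
as zero, with the $b_k\in H$ linearly independent. Taking a matrix coefficient in
the first $n-1$ factors gives a linear relation among the $b_k$. So each $a_k$
acts as zero, and vanishes by induction.

Hence $\Delta$ is well defined and linear. It is a unital algebra map since
$gh(x\cdot y)=g_{(1)}h_{(1)}x\cdot g_{(2)}h_{(2)}y$, and $\eps$ is clearly one
also. Expanding $h(x\cdot y\cdot z)$ in two ways gives coassociativity, and
expanding $h(1\cdot x)$ and $h(x\cdot1)$ gives the counit axioms. Finally, $h$
commutes with $\ev_Y$ and $\coev_Y$, so Lemma~\ref{Slemma}, (\ref{TS}) and
(\ref{basis}) give
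\begin{gather*}
\ev_Y(\xi\cdot S(h_{(1)})h_{(2)}y)=\ev_Y(h_{(1)}\xi\cdot h_{(2)}y)
   =\eps(h)\,\ev_Y(\xi\cdot y),\\
h_{(1)}S(h_{(2)})y=\sum_i\ev_Y(h_{(2)}\xi_i\cdot y)\,h_{(1)}y_i
   =\eps(h)\sum_i\ev_Y(\xi_i\cdot y)\,y_i=\eps(h)y.
\end{gather*}
These are the two antipode axioms.
\end{proof}

\end{document}
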